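# A short proof of the tight bounds for the price of fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Ding and Granot determined the worst-case price of proportional fairness and of max-min fairness over convex utility sets, for every number of players and every vector of maximum achievable utilities. We give a short, self-contained proof of their results, including the closed forms and tightness. The proportional bound follows from a coordinatewise estimate, sorting and Cauchy–Schwarz. The max-min bound follows from a single convex combination.

## 1. The theorem and its background

Fix $n\ge2$ and $L=(L_1,\dots,L_n)$ with $L_1\ge\dots\ge L_n>0$. A *utility set* is a compact convex set $U\subseteq\mathbb R_{\ge0}^n$ with $\max_{u\in U}u_i=L_i$ for every $i$. Vector inequalities are coordinatewise, and $|u|=\sum_i u_i$.

The *proportionally fair* (PF) point of $U$ maximizes $\prod_i u_i$ [4, 3]. The *max-min fair* (MMF) point maximizes the smallest ratio $u_i/L_i$, then the second smallest, and so on. If $v$ is the fair point, the *price of fairness* is
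$$\mathrm{POF}(U)=1-\frac{|v|}{\max_{u\in U}|u|}.$$

Put $L_{n+1}=0$ and, for $1\le k\le n+1$,
$$T=|L|,\qquad M_k=\sum_{i\le k}L_i,\qquad A_k=\sum_{i\le k}\sqrt{L_i},\qquad h_k=\frac{A_k^2+T-M_k}{M_k}.$$
Expanding $A_{k+1}^2$ gives an identity that we use twice:
$$M_{k+1}h_{k+1}-M_kh_k=2A_k\sqrt{L_{k+1}}.\tag{1}$$

**Theorem** (Cao–Ding–Granot [2, Theorems 2 and 3]).

**(a)** *Let $\ell$ be the largest $l\in\{2,\dots,n-1\}$ with $h_l\sqrt{L_l}\ge 2A_{l-1}$, or $\ell=1$ if there is none. Let*
$$g=\frac{\Big(\sqrt{L_1L_2}+\sqrt{L_2^2+2L_1L_2+(L_1+L_2)\sum_{i\ge3}L_i}\,\Big)^2}{(L_1+L_2)^2}.$$
*For proportional fairness,*
$$\max_U\mathrm{POF}(U)=\begin{cases}1-h_\ell/n&\text{if }TL_2\le L_1^2,\\ 1-\min\{h_\ell,g\}/n&\text{if }TL_2>L_1^2.\end{cases}$$

**(b)** *With $l$ ranging over $\{1,\dots,n-1\}$, let*
$$S_1=\{l:(n-l-1)L_{l+1}<M_l\le(n-l+1)L_{l+1}\},\qquad S_2=\{l:M_l>(n-l+1)L_{l+1}\}.$$
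*For max-min fairness,*
$$\max_U\mathrm{POF}(U)=\begin{cases}1-\dfrac{4L_{l+1}T}{(M_l+(n-l+1)L_{l+1})^2}\ \text{ with }l=\max S_1,&\text{if }S_1\ne\varnothing,\\[3mm] 1-\dfrac{T}{(n-l+1)M_l}\ \text{ with }l=\min S_2,&\text{if }S_1=\varnothing.\end{cases}$$

*Both maxima are attained by full-dimensional, downward-closed polytopes.*

### Previous work

Bertsimas, Farias and Trichakis [1] posed the problem in this setting. They proved the upper bounds
$$1-\frac{2\sqrt n-1}{n}\,\frac{L_n}{L_1}-\frac1n+\frac{L_n}{T}\quad\text{(PF)},\qquad 1-\frac{4T}{(n+1)^2L_1}\quad\text{(MMF)}.$$
For equal $L_i$, the first is tight when $n$ is a square, and the second is always tight. Nicosia, Pacifici and Pferschy [5] proved the PF bound $1-1/n$, which does not depend on $L$.

The exact values are due to Cao, Ding and Granot [2], and theirs is the only earlier proof I know. It encloses $U$ in a knapsack polytope, solves the knapsack problem, and then determines the optimizer of a nonconvex fractional program one variable at a time. Together with the separate treatment of equal $L_i$, it uses eighteen auxiliary claims. One of these, which orders the players in the max-min problem, has seven cases.

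### What is new

The contribution is the proof. It passes through two compact descriptions of the answers. For $0<y\le1$, let
$$G(y)=\frac{L_1/y+T-L_1}{L_1+(1-y)L_2}.$$
Let $M(s)$ be the piecewise linear function on $[0,n]$ with $M(0)=0$ and $M(k)=M_k$. Define
$$\rho=\min\Big\{h_1,\dots,h_n,\ \min_{0<y\le1}G(y)\Big\},\qquad \mu=\max_{0\le s\le n}\,(n+1-s)M(s).$$
The minimum of $G$ exists because $G(y)\to\infty$ as $y\to0$. Note that $0<\rho\le h_1=T/L_1\le n$.

Sections 2 and 3 show that the worst-case prices are $1-\rho/n$ and $1-T/\mu$. Two arguments replace the fractional programs.

- For PF, we bound $|w|-\rho|u|$ coordinate by coordinate, where $w/n$ is the fair point and $u\in U$. The resulting sum is controlled either by $G$ or by a convex combination of two consecutive numbers $M_k(h_k-\rho)\ge0$.
- For MMF, we mix $u$ with the players' favourite points, weighting each by that player's relative shortfall at $u$.

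Section 4 evaluates $\rho$ and $\mu$, and Section 5 deduces the equal case [2, Theorem 1].

No result of [1] or [2] is assumed, but some ingredients are shared. Both papers start from the first-order condition (4). The Cauchy–Schwarz step that produces $A_k$ appears in [2], as do the extremal examples. Our max-min mixture refines the standard observation that the uniform mixture of favourite points dominates $L/n$.

All extremal examples have the form
$$K(w)=\Big\{z:\ 0\le z\le L,\ \sum_i z_i/w_i\le1\Big\},\qquad w\ge L.$$
This polytope is downward closed and contains $0$ and every $L_ie_i$. It is therefore a full-dimensional utility set.

## 2. Proportional fairness

**Lemma.** *If $0\le u\le L\le w$ and $\sum_i u_i/w_i\le1$, then $|w|\ge\rho|u|$.*

*Proof.* Put $p_i=u_i/w_i$, and define the decreasing function
$$\varphi(p)=\begin{cases}1-\rho p,&0\le p\le1/\rho,\\ 1/p-\rho,&p>1/\rho.\end{cases}$$
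If $p_i\le1/\rho$, then $w_i-\rho u_i=w_i\varphi(p_i)$ and $\varphi(p_i)\ge0$. Otherwise $w_i-\rho u_i=u_i\varphi(p_i)$ and $\varphi(p_i)<0$. Since $u_i\le L_i\le w_i$, it follows that
$$|w|-\rho|u|\ \ge\ \sum_iL_i\varphi(p_i).\tag{2}$$

We show that this sum is nonnegative for every $p\ge0$ with $|p|\le1$. By the rearrangement inequality, sorting $p$ into decreasing order does not increase the sum, so assume $p_1\ge\dots\ge p_n$.

Let $k$ be the number of $p_i$ that exceed $1/\rho$. If $k=0$, every term is nonnegative. Otherwise put $y=p_1+\dots+p_k\in(0,1]$. Cauchy–Schwarz gives $\sum_{i\le k}L_i/p_i\ge A_k^2/y$, and also $\sum_{i>k}L_ip_i\le(1-y)L_{k+1}$. Hence
$$\sum_iL_i\varphi(p_i)\ \ge\ \frac{A_k^2}{y}+T-M_k-\rho\big(M_k+(1-y)L_{k+1}\big).\tag{3}$$

If $k=1$, the right side is nonnegative because $\rho\le G(y)$.

If $k\ge2$, then $A_k\ge2\sqrt{L_{k+1}}$, so $A_k^2/y\ge2A_k\sqrt{L_{k+1}}$. Put $D_j=M_j(h_j-\rho)$. This is nonnegative for $1\le j\le n+1$, since $h_{n+1}=h_n$. By (1), the right side of (3) is
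$$D_k+(1-y)\Big(\frac{A_k^2}{y}-\rho L_{k+1}\Big)\ \ge\ D_k+(1-y)(D_{k+1}-D_k)=yD_k+(1-y)D_{k+1}\ \ge\ 0.\qquad\blacksquare$$

The inequality $A_k\ge2\sqrt{L_{k+1}}$ can fail only for $k=1$. This explains why part (a) has the single exceptional term $g$.

**Proposition 1.** *For proportional fairness, $\max_U\mathrm{POF}(U)=1-\rho/n$, and some $K(w)$ attains it.*

*Proof.* **The bound.** By convexity $U$ contains a strictly positive point, so its PF point $v$ is strictly positive. Put $w=nv$. For $u\in U$, the derivative of $\sum_i\log z_i$ at $z=v$ in the direction $u-v$ is nonpositive. That is,
$$\sum_i u_i/w_i\le1\qquad(u\in U).\tag{4}$$
Taking $u$ with $u_i=L_i$ shows that $w_i\ge L_i$. The Lemma now gives $n|v|\ge\rho|u|$ for every $u\in U$.

**Attainment.** If $\rho=h_k$ with $k\le n$, take
$$u=(L_1,\dots,L_k,0,\dots,0),\qquad w=(A_k\sqrt{L_1},\dots,A_k\sqrt{L_k},L_{k+1},\dots,L_n).$$
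Otherwise $\rho=G(y)$ for some $y$, and we take
$$u=(L_1,(1-y)L_2,0,\dots,0),\qquad w=(L_1/y,L_2,\dots,L_n).$$
In both cases $0\le u\le L\le w$, $\sum_i u_i/w_i=1$ and $|w|=\rho|u|$.

We claim that $w\le nL$. Suppose $w_i>L_i$, and multiply both $u_i$ and $w_i$ by $\lambda=L_i/w_i<1$. The hypotheses of the Lemma still hold, and $|w|-\rho|u|$ changes from $0$ to $(\lambda-1)(w_i-\rho u_i)$. This must be nonnegative, so $w_i\le\rho u_i\le nL_i$.

Thus $w/n\in K(w)$. By the AM–GM inequality, it is the unique maximizer of $\prod_i z_i$ on $K(w)$. Since also $u\in K(w)$,
$$\mathrm{POF}(K(w))\ge1-\frac{|w|}{n|u|}=1-\frac\rho n.\qquad\blacksquare$$

## 3. Max-min fairness

Write $f(s)=(n+1-s)M(s)$, so that $\mu=\max f$.

**Proposition 2.** *For max-min fairness, $\max_U\mathrm{POF}(U)=1-T/\mu$, and some $K(w)$ attains it.*

*Proof.* **The bound.** Let $v$ be any maximizer of $\min_i z_i/L_i$ over $z\in U$. For each $i$, choose $b^i\in U$ with $b^i_i=L_i$. Given $u\in U$, put $x_i=u_i/L_i\in[0,1]$ and $s=\sum_i x_i$. The point
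$$\frac{u+\sum_i(1-x_i)\,b^i}{n+1-s}$$
is a convex combination of points of $U$, and its $i$th coordinate is at least $L_i/(n+1-s)$. Hence $v\ge L/(n+1-s)$, and so $T\le(n+1-s)|v|$.

Also $|u|=\sum_i x_iL_i\le M(s)$. Indeed, weights in $[0,1]$ with total $s$ give the largest sum when placed on the largest $L_i$. Multiplying the two estimates gives
$$T|u|\le f(s)|v|\le\mu|v|.$$

**Attainment.** The function $f$ is strictly increasing on $[0,1]$, and its left derivative at $n$ is $L_n-T<0$. So it attains its maximum at some $s=k+t$, with $k\in\{1,\dots,n-1\}$ and $0\le t<1$. Take
$$u=(L_1,\dots,L_k,tL_{k+1},0,\dots,0),\qquad w=\Big(\frac{kL_1}{1-t},\dots,\frac{kL_k}{1-t},L_{k+1},\dots,L_n\Big).$$
Then $w\ge L$, $u\in K(w)$, $|u|=M(s)$ and $\sum_iL_i/w_i=n+1-s$.

The point $v=L/(n+1-s)$ therefore lies in $K(w)$ and satisfies $\sum_i v_i/w_i=1$. Every other point $z$ of $K(w)$ has $z_i<v_i$ for some $i$, and hence a smaller minimum ratio. So $v$ is the MMF point, and
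$$\mathrm{POF}(K(w))\ge1-\frac{|v|}{|u|}=1-\frac T\mu.\qquad\blacksquare$$

## 4. The closed forms

To finish the proof of the Theorem, we evaluate three one-variable extrema.

**The minimum of $h_1,\dots,h_n$ is $h_\ell$.** The numbers $d_l=2A_{l-1}/\sqrt{L_l}$, for $2\le l\le n$, increase with $l$. By (1),
$$h_l=\frac{M_{l-1}h_{l-1}+L_ld_l}{M_{l-1}+L_l}$$
is a weighted average of $h_{l-1}$ and $d_l$. Since $d_n\ge2(n-1)\ge n\ge h_1$, we have $h_n\ge\min\{h_{n-1},h_1\}$, so $h_n$ can be discarded.

The averaging formula also shows that $h_l\le h_{l-1}$ if and only if $h_l\ge d_l$, which is the condition defining $\ell$. Once this condition fails, it keeps failing: $h_l<d_l$ gives $h_l<d_{l+1}$, and hence $h_{l+1}<d_{l+1}$. So $h_1,\dots,h_{n-1}$ is nonincreasing up to index $\ell$ and increasing afterwards.

**The minimum of $G$.** Suppose $TL_2\le L_1^2$. Since $1/y\ge2-y$,
$$\frac{L_1}y+T-L_1\ \ge\ T+(1-y)L_1\ \ge\ \frac T{L_1}\big(L_1+(1-y)L_2\big).$$
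Thus $G\ge h_1$, and $\rho=h_\ell$.

Now suppose $TL_2>L_1^2$. By the quadratic formula, $\sqrt g$ is the positive root of
$$q(z)=(L_1+L_2)z^2-2\sqrt{L_1L_2}\,z-(T-L_1).$$
Consequently
$$\frac{L_1}y+T-L_1-g\big(L_1+(1-y)L_2\big)=\Big(\sqrt{L_1/y}-\sqrt{gL_2y}\Big)^2.$$
So $G\ge g$, with equality at $y=\sqrt{L_1/(gL_2)}$. This $y$ is less than $1$, because $q(\sqrt{L_1/L_2})=L_1^2/L_2-T<0$ implies $\sqrt{L_1/L_2}<\sqrt g$. Hence $\rho=\min\{h_\ell,g\}$.

With Proposition 1, this proves part (a).

**The maximum of $f$.** The function $f$ is continuous. Its derivative $(n+1-s)M'(s)-M(s)$, defined away from the integers, is strictly decreasing. So $f$ is strictly concave. For $1\le l\le n-1$ and $0\le t\le1$,
$$f(l+t)=(n+1-l-t)(M_l+tL_{l+1}).$$
This parabola has its vertex at
$$t_l=\tfrac12\big(n+1-l-M_l/L_{l+1}\big).$$
The definitions of $S_1$ and $S_2$ say exactly that
$$l\in S_1\iff0\le t_l<1,\qquad l\in S_2\iff t_l<0.$$

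If $l\in S_1$, the right derivative of $f$ vanishes at $l+t_l$, so this point is the unique maximizer. In particular $S_1=\{l\}$, and
$$\mu=f(l+t_l)=\frac{(M_l+(n-l+1)L_{l+1})^2}{4L_{l+1}}.$$

If $S_1=\varnothing$, then $n-1\in S_2$, because $t_{n-1}<1$. Let $l=\min S_2$. Every $j$ with $1\le j<l$ has $t_j\ge1$, so $f$ increases on $[0,l]$. It decreases on $[l,l+1]$, so concavity gives
$$\mu=f(l)=(n-l+1)M_l.$$

With Proposition 2, this proves part (b). $\blacksquare$

## 5. Consequences

**Corollary 1** (equal maxima; [2, Theorem 1] for PF, [1] for MMF). *Suppose all $L_i$ are equal, and write $\sqrt n=k+\epsilon$ with $k=\lfloor\sqrt n\rfloor$. The worst-case price of proportional fairness is*
$$\begin{cases}(2-\sqrt3)/4,&n=2,\\[1mm] 1-\dfrac{2\sqrt n-1+\epsilon^2/k}{n},&n\ge3,\ n<k(k+1),\\[3mm] 1-\dfrac{2\sqrt n-1+(1-\epsilon)^2/(k+1)}{n},&n\ge3,\ n\ge k(k+1).\end{cases}$$
*The worst-case price of max-min fairness is $1-4n/(n+1)^2$.*

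*Proof.* Scale so that every $L_i=1$. Then $TL_2>L_1^2$, and
$$g=\frac{n+\sqrt{2n-1}}2,\qquad h_m=m-1+\frac nm=2\sqrt n-1+\frac{(m-\sqrt n)^2}{m}\quad(1\le m\le n).$$
For $n=2$ we have $h_1=h_2=2$, so $\rho=g=(2+\sqrt3)/2$.

For $n\ge3$ we have $g>(n+2)/2=h_2$, so $\rho=\min_m h_m$. Since $h_{m+1}-h_m=1-n/(m(m+1))$, the minimum is at $m=k$ if $n<k(k+1)$, and at $m=k+1$ otherwise.

Finally, $f(s)=s(n+1-s)$ has maximum $\mu=(n+1)^2/4$. $\blacksquare$

**Corollary 2** ([2]). *For either criterion, the supremum over $L$ of the worst-case price is $1-1/n$.*

*Proof.* The extremal pair in Proposition 1 has $w\ge u$, so $1\le\rho\le T/L_1$. The maximizer of $f$ is at least $1$, so $nL_1=f(1)\le\mu\le nT$. Thus both $\rho/n$ and $T/\mu$ lie between $1/n$ and $T/(nL_1)$. Now fix $L_1$ and let $L_2,\dots,L_n\to0$. $\blacksquare$
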